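\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\title{A short proof of the existence of layered solutions\\
of NLS equations with prescribed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We consider $-\Delta u+u=f(u)$ on $\R^{N+1}$, $N\ge1$, for power-like
nonlinearities $f$. Let $V$ be the Euler functional of the same equation on
$\R^N$ and $c$ its mountain pass level. Alessio and Montecchiari proved that
for each $b\in[0,c)$ there is a positive solution $v(x,y)$, decaying in
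$x\in\R^N$, with $\frac12\|\partial_yv(\cdot,y)\|_{L^2}^2-V(v(\cdot,y))=-b$.
We give a short self-contained proof of their theorem, with all its symmetry,
monotonicity and periodicity assertions. For $b>0$ we minimize the action with
the truncated potential $(V-b)^+$ on a bounded interval. If the interval is
long, the minimizer is at rest for part of the time, and a single first
variation gives both the equation and the Neumann conditions that allow a
periodic continuation.}

\section{Introduction}

This paper deals with positive entire solutions of
\[
-\Delta u+u=f(u),\qquad (x,y)\in\R^N\times\R,\quad N\ge1,\tag{E}
\]
the equation for standing waves of a nonlinear Schr\"odinger equation. The
model nonlinearity is $f(u)=|u|^{p-1}u$.

Solutions that decay in every direction go back to W.\,A.~Strauss \cite{S} and
to H.~Berestycki and P.-L.~Lions \cite{BL}; see \cite{JT} for their mountain
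pass characterization. By bifurcation from a ground state of $\R^N$,
E.\,N.~Dancer \cite{D} found solutions that decay in $x$ and are periodic in
$y$. These serve as the ends of the solutions built in \cite{Ma,DKPW}, and
H.~Berestycki and J.~Wei \cite{BW} studied them as least energy solutions on
strips of given width. C.~Gui, A.~Malchiodi and H.~Xu \cite{GMX} used
Hamiltonian identities to obtain symmetry of solutions decaying in $x$. For
$N=1$ and $f(u)=u^3$, all positive solutions that decay in $x$ uniformly in $y$
have recently been classified by J.~Wei and W.~Yang \cite{WY}.

If $y$ is read as a time, (E) becomes the Newton equation
$\partial_y^2v=V'(v)$ for the path $y\mapsto v(\cdot,y)$, where
\[
V(u)=\int_{\R^N}\tfrac12|\nabla u|^2+\tfrac12u^2-F(u)\,dx,\qquad
F(t)=\int_0^tf(s)\,ds .
\]
Its conserved energy is
\[
E_v(y)=\tfrac12\|\partial_yv(\cdot,y)\|_{L^2(\R^N)}^2-V(v(\cdot,y)).
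\]
F.~Alessio and P.~Montecchiari \cite{AM} looked for such \emph{layered
solutions} with a prescribed value of $E_v$, under the hypotheses
\begin{description}
\item[$(f1)$] $f\in C^1(\R)$;
\item[$(f2)$] $|f(t)|\le C(1+|t|^p)$ on $\R$, for some $C>0$ and
$1<p<1+\frac4N$;
\item[$(f3)$] $0<\mu F(t)\le f(t)t$ for $t\ne0$, for some $\mu>2$;
\item[$(f4)$] $f(t)t<f'(t)t^2$ for $t\neq0$.
\end{description}
Let $c$ be the mountain pass level of $V$, that is, the infimum of
$\max V\circ\gamma$ over the paths $\gamma$ in $H^1(\R^N)$ that join $0$ to
$\{V<0\}$. For $b\in[0,c)$, let $\VV^b_-$ be the path component of $0$ in
$\{V\le b\}$, and let $\VV^b_+$ be the rest of this sublevel. Their result is
the following.

\begin{Theorem}[{\cite[Theorem 1.1]{AM}}]\label{T}
Assume $(f1)$--$(f4)$ and let $b\in[0,c)$. Then {\rm(E)} admits a bounded
solution $v_b\in C^2(\R^{N+1})$ with $E_{v_b}\equiv-b$ and the following
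properties.
\begin{description}
\item{i)} $v_b$ is positive.
\item{ii)} $v_b$ is radial in $x$, and $\sup_yv_b(x,y)\to0$ as
$|x|\to+\infty$.
\item{iii)} $\partial_{|x|}v_b(x,y)<0$ whenever $x\ne0$.
\end{description}
When $b>0$, there is $T_b>0$ such that
\begin{description}
\item{iv)} $v_b$ is $2T_b$-periodic in $y$, and even about $y=0$ and about
$y=T_b$;
\item{v)} $v_b(\cdot,0)\in\VV^b_-$, $v_b(\cdot,T_b)\in\VV^b_+$, and
$\partial_yv_b>0$ for $0<y<T_b$.
\end{description}
When $b=0$,
\begin{description}
\item{vi)} $v_0$ belongs to $H^1(\R^{N+1})$, is a function of $r=|(x,y)|$, and
$\partial_rv_0<0$ for $r>0$;
\item{vii)} $v_0(\cdot,0)\in\VV^0_+$, and $v_0$ is a critical point of the
Euler functional of {\rm(E)} on $H^1(\R^{N+1})$ at its mountain pass level.
\end{description}
\end{Theorem}

The proof in \cite{AM} minimizes
$\int_\R\frac12\|\partial_yv\|_2^2+V(v)-b\,dy$ under the pointwise constraint
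$V(v(\cdot,y))\ge b$. This energy constrained method comes from the Allen--Cahn
setting \cite{AM2,A} and was later applied to ordinary differential systems in
\cite{AMZ,IM}; related finite dimensional constructions are in \cite{AS,FGN}.
For (E) it meets three obstacles. The constraint may be lost in weak limits.
Minimizing sequences live on the whole line and have to be modified near
$\VV^b_\pm$, where a finite arrival time must also be proved. Finally, the
arrival velocity is shown to vanish through the energy identity, so one must
first rule out a jump of the lower semicontinuous function $V(v(\cdot,y))$ at
the arrival times.

We avoid all three. For $b>0$ we drop the constraint and minimize
\[
\int_0^L\tfrac12\|\partial_yv\|_2^2+(V(v)-b)^+\,dy
\]
over the paths from $\VV^b_-$ to $\VV^b_+$, with $L$ fixed. The direct method
applies at once. The minimizer crosses $\{V>b\}$ in some time $T\le L$ and is at
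rest otherwise. Two observations complete the construction.
\begin{itemize}
\item If $T<L$, we may take variations across the contact times. Since
$s\mapsto(s-b)^+$ is Lipschitz continuous, the force has no impulse there, and
the path leaves and arrives with zero velocity (Lemma \ref{L:variation}).
\item We do have $T<L$ for some $L$. Otherwise there would be unit intervals
carrying arbitrarily little action, and these would produce a critical point of
$V$ at the level $b\in(0,c)$ (Lemma \ref{L:time}).
\end{itemize}
The value $-b$ of the energy is then a consequence of the Neumann conditions.
No separation estimate for $\VV^b_\pm$, no analysis near their boundaries and
no inner variation is needed.

The first observation is an instance of the smooth fit familiar from the
obstacle problem \cite{C}. From \cite{AM} we keep the sets $\VV^b_\pm$, the use
of rearrangements and of the Gagliardo--Nirenberg inequality, the restriction
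of a minimizer to an interval between contact times followed by reflection, and
the use of the second variation to get $\partial_yv_b>0$. The link between
infinite travel time and critical points at level $b$ appears in \cite{A,AMZ},
and lower semicontinuity is obtained slice by slice as in \cite{Sm}. For $b=0$
the solution is the classical ground state of $\R^{N+1}$, which we construct by
Nehari's method (see \cite{SW}). No result of these papers is assumed. We use
only the Sobolev, Rellich and Gagliardo--Nirenberg theorems, rearrangement
inequalities, interior elliptic regularity and the strong maximum principle.

Section 2 contains the facts about $V$ and its sublevels. Theorem \ref{T} is
proved in Section 3.

\begin{Remark}\label{R}{\rm
By $(f1)$ and $(f3)$ we have $f(0)=f'(0)=0$ and $F(st)\ge s^\mu F(t)$ for
$s\ge1$. With $(f2)$ this gives, for every $\e>0$,
\begin{equation}\label{growth}
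|f(t)|\le\e|t|+A_\e|t|^p,\qquad t\in\R .
\end{equation}
By $(f4)$, $f'\ge0$ and $f(t)/t$ increases strictly with $|t|$ on each
half-line.

We adopt the convention of \cite[Remark 1.1]{AM} that $f$ is odd; as there, the
level in vii) refers to the odd nonlinearity. Replacing $f$ by the odd extension
of $f|_{[0,\infty)}$ preserves $(f1)$--$(f4)$ and changes $V(u)$ into $V(|u|)$.
Thus nothing changes for nonnegative functions and, by Lemma \ref{L:rays}
(which does not use oddness), $c$ does not decrease.}
\end{Remark}

We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_q$ for the $L^q$ norm and
$\langle\cdot,\cdot\rangle_2$ for the $L^2$ product. In Sections 2.2--3.3 they
refer to $\R^N$ unless another domain is shown.

\section{The potential functional}

\subsection{Mountain pass structure and compactness}

In this subsection $V$ and $c$ are taken on $H^1(\R^n)$, where $n$ is either
$N$ or $N+1$. The exponent $p+1<2+\frac4N$ is Sobolev subcritical in both
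dimensions, so $V$ is of class $C^1$. Put
\[
Q(u)=V'(u)u=\|u\|^2-\int_{\R^n}f(u)u .
\]
From $(f3)$ we get
\begin{equation}\label{AR}
\mu V(u)-Q(u)\ge\tfrac{\mu-2}2\|u\|^2 ,
\end{equation}
and from \eqref{growth} and the Sobolev inequality we get $\rho>0$ such that
\begin{equation}\label{rho}
Q(u)>0\quad\text{for }0<\|u\|\le\rho .
\end{equation}

\begin{Lemma}\label{L:rays}
For each $u\ne0$ there is $t_u>0$ such that $Q(tu)=t\frac d{dt}V(tu)$ has the
sign of $t_u-t$ for all $t>0$. Moreover
\begin{equation}\label{nehari}
c=\inf\{V(u)\,:\,u\ne0,\ Q(u)=0\}>0 .
\end{equation}
\end{Lemma}
\Proof By Remark \ref{R}, $Q(tu)/t^2=\|u\|^2-\frac1t\int f(tu)u$ is strictly
decreasing in $t$. It is positive for small $t$ by \eqref{rho}, and it changes
sign because $V(tu)\le\frac{t^2}2\|u\|^2-t^\mu\int F(u)\to-\infty$ as
$t\to+\infty$. This defines $t_u$. Using rays as paths we obtain ``$\le$'' in
\eqref{nehari}. Conversely, a path from $0$ to $\{V<0\}$ ends where $Q<0$, by
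\eqref{AR}. By \eqref{rho}, $Q$ vanishes on the path after its last crossing of
$\{\|u\|=\rho\}$, which gives ``$\ge$''. The infimum is positive by \eqref{AR}
and \eqref{rho}.\QED

Let $\KK$ be the cone of nonnegative, radial, radially nonincreasing functions
in $L^2(\R^n)$. It is convex and closed, hence weakly closed, and
\begin{equation}\label{decay}
0\le u(x)\le C_n|x|^{-n/2}\|u\|_2\qquad\text{for }u\in\KK .
\end{equation}
Let $u^*\in\KK$ be the symmetric decreasing rearrangement of $|u|$. It is
equimeasurable with $|u|$, and $\|u^*-w^*\|_2\le\|u-w\|_2$,
$\|\nabla u^*\|_2\le\|\nabla u\|_2$; see \cite[Chapter 3 and Lemma 7.17]{LL}.
Hence
\begin{equation}\label{rearr}
V(tu^*)\le V(tu)\quad(t\ge0),\qquad Q(u^*)\le Q(u).
\end{equation}
The bound \eqref{decay} gives compactness, in the manner of \cite{S}.

\begin{Lemma}\label{L:compact}
Let $\Omega$ be $\R^n$ or $\R^N\times(0,1)$. Suppose that
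$u_k\rightharpoonup u$ in $H^1(\Omega)$ and that $u_k$ tends to $0$ at infinity
uniformly in $k$. Then $F(u_k)\to F(u)$ and $f(u_k)u_k\to f(u)u$ in
$L^1(\Omega)$.
\end{Lemma}
\Proof Given $\e>0$, all four functions are at most $\e(u_k^2+u^2)$ outside a
large ball, since $f(t)=o(t)$ at $0$. Inside the ball, $u_k\to u$ in $L^{p+1}$
by Rellich's theorem, and $(f2)$ gives the convergence in $L^1$.\QED

\subsection{The sublevels $\VV^b_-$ and $\VV^b_+$}

From now on $n=N$, and we set $V=+\infty$ on $L^2(\R^N)\setminus H^1(\R^N)$.
The Gagliardo--Nirenberg inequality reads
$\|u\|_{p+1}^{p+1}\le C\|u\|_2^{p+1-\theta}\|\nabla u\|_2^\theta$, where
$\theta=\frac N2(p-1)$, and $\theta<2$ by $(f2)$. By \eqref{growth} and Young's
inequality, for each $R>0$ there is $C_R$ such that
\begin{equation}\label{coercive}
V(u)\ge\tfrac14\|u\|^2-C_R\qquad\text{whenever }\|u\|_2\le R .
\end{equation}
For $b\in[0,c)$ we work with
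\[
\VV^b_-=\{u\,:\,V(u)\le b,\ Q(u)\ge0\},\qquad
\VV^b_+=\{u\,:\,V(u)\le b,\ Q(u)<0\}.
\]
By \eqref{nehari}, $Q$ vanishes in $\{V\le b\}$ only at $0$. Together with
\eqref{rho}, this shows that both sets are relatively open in $\{V\le b\}$.
Lemma \ref{L:rays} gives
\begin{equation}\label{star}
\VV^b_-=\{u\,:\,V(tu)\le b\text{ for all }t\in[0,1]\},
\end{equation}
since for $u\ne0$ either condition amounts to $V(u)\le b$ and $t_u>1$. So
$\VV^b_-$ is star-shaped, and these are the two sets of Theorem \ref{T}. By
\eqref{AR}, $\VV^b_-$ is bounded in $H^1(\R^N)$. By \eqref{rearr} and
\eqref{star}, the map $u\mapsto u^*$ sends each of $\VV^b_\pm$ into itself.

\begin{Lemma}\label{L:closed}
Let $u_k\in\KK$ and $u_k\rightharpoonup u$ in $L^2(\R^N)$. Then
$V(u)\le\liminf V(u_k)$. If all the $u_k$ lie in $\VV^b_-$, or all lie in
$\VV^b_+$, then $u$ lies in the same set.
\end{Lemma}
\Proof Passing to a subsequence, we may assume that $V(u_k)$ is bounded above
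and tends to its lower limit. By \eqref{coercive}, $u_k\rightharpoonup u$ in
$H^1$. By \eqref{decay} and Lemma \ref{L:compact},
\[
V(tu)\le\liminf V(tu_k)\quad(t\ge0),\qquad Q(u)\le\liminf Q(u_k).
\]
This proves the first claim and, by \eqref{star}, the claim on $\VV^b_-$. If
$u_k\in\VV^b_+$, then $\int f(u_k)u_k>\|u_k\|^2>\rho^2$, so $u\ne0$. As
$V(u)\le b<c$ and $Q(u)\le0$, \eqref{nehari} forces $Q(u)<0$.\QED

\section{Solutions on $\R^{N+1}$}

For a bounded interval $I$ put $S_I=\R^N\times I$, and abbreviate $u(\cdot,y)$
to $u(y)$. If $u\in H^1(S_I)$, then $u(y)\in H^1(\R^N)$ for a.e.\ $y$. For each
$y\in\bar I$ the trace $u\mapsto u(y)\in L^2(\R^N)$ is a bounded linear map, and
\begin{equation}\label{holder}
\|u(y_2)-u(y_1)\|_2\le|y_2-y_1|^{1/2}\|\partial_yu\|_{L^2(S_I)} .
\end{equation}
We use the strong maximum principle in the following form
\cite[Theorem 8.19]{GT}: a continuous $\zeta\ge0$ in $H^1_{loc}$ that satisfies
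$-\Delta\zeta+\zeta\ge0$ weakly in a connected open set is either positive or
identically zero. The first lemma serves for both $b>0$ and $b=0$.

\begin{Lemma}\label{L:regular}
Let $v\not\equiv0$ be a weak solution of {\rm(E)} on $\R^{N+1}$ with
$v(y)\in\KK$ for all $y$ and $\sup_a\|v\|_{H^1(S_{(a,a+1)})}<\infty$. Then $v$
is bounded, is of class $C^2$, and satisfies i)--iii) of Theorem \ref{T}.
Moreover $v\in H^2(S_I)$ for every bounded $I$, the maps
$y\mapsto v(y)\in H^1$ and $y\mapsto\partial_yv(y)\in L^2$ are continuous,
$E_v$ is constant, and
\begin{equation}\label{virial}
\tfrac d{dy}\langle v,\partial_yv\rangle_2=\|\partial_yv\|_2^2+Q(v).
\end{equation}
\end{Lemma}
\Proof Since $p$ is subcritical, the usual $L^q$ bootstrap bounds $v$ on any
unit ball in terms of its $H^1$ norm on the doubled ball. So $v$ is bounded, and
$v\in C^2$ by Schauder theory (see \cite[Chapters 6 and 9]{GT}). The strong
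maximum principle gives i). Since $\|v(y)\|_2$ is bounded, \eqref{decay} gives
ii). In $\{x_1>0\}$ the function $\zeta=-\partial_{x_1}v$ is nonnegative and
solves $-\Delta\zeta+\zeta=f'(v)\zeta\ge0$ weakly. It is not identically zero,
by i) and ii). Hence it is positive, which is iii).

As $|f(v)|\le Cv$, we have $\Delta(\chi v)\in L^2(\R^{N+1})$ for every cut-off
function $\chi(y)$, so $v\in H^2(S_I)$. Therefore $v\in H^1(I;H^1(\R^N))$ and
$\partial_yv\in H^1(I;L^2(\R^N))$. The continuity claims follow, and $E_v$ and
$\langle v,\partial_yv\rangle_2$ are absolutely continuous on $I$. For a.e.\ $y$
the equation says that $\langle\partial_y^2v,h\rangle_2=V'(v)h$ for all
$h\in H^1(\R^N)$. The choice $h=\partial_yv$ gives $E_v'=0$. The choice $h=v$
gives \eqref{virial}, which holds for every $y$ because its right-hand side is
continuous.\QED

\subsection{The variational setting}

Fix $b\in(0,c)$ until the end of Section 3.3. For $u\in H^1(S_I)$ define
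\[
\varphi_I(u)=\int_I\tfrac12\|\partial_yu(y)\|_2^2+\big(V(u(y))-b\big)^+\,dy ,
\]
and for $L\ge1$ let
\[
m_L=\inf\big\{\varphi_{(0,L)}(u)\,:\,u\in H^1(S_{(0,L)}),\
u(0)\in\VV^b_-,\ u(L)\in\VV^b_+\big\}.
\]
Choose $e$ with $V(e)<0$; then $e\in\VV^b_+$ by \eqref{AR}. The path
$u(y)=\min\{y,1\}\,e$ shows that $m_L\le M$, with $M$ independent of $L$.

\begin{Lemma}\label{L:min}
For each $L\ge1$ there are $T\in(0,L]$ and $v\in H^1(S_{(0,T)})$, with
$v(y)\in\KK$ for all $y\in[0,T]$, such that
\[
v(0)\in\VV^b_-,\qquad v(T)\in\VV^b_+,\qquad
V(v(y))>b\ \text{ for }0<y<T,\qquad \varphi_{(0,T)}(v)\le m_L .
\]
\end{Lemma}
\Proof Let $(u_k)$ be a minimizing sequence. Replacing $u_k(y)$ by $u_k(y)^*$
preserves the end conditions and does not increase $V$. It does not increase
$\|\partial_yu_k\|_{L^2(S_{(0,L)})}$ either, because rearrangement is a
contraction of $L^2$. So we may assume $u_k(y)\in\KK$ for all $y$.

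Since $\VV^b_-$ is bounded, \eqref{holder} bounds $\|u_k(y)\|_2$ uniformly in
$k$ and $y$. By \eqref{coercive}, $(u_k)$ is then bounded in $H^1(S_{(0,L)})$,
and a subsequence converges weakly to some $u$. For every $y$ we have
$u_k(y)\rightharpoonup u(y)$ in $L^2$. Hence $u(y)\in\KK$, and Lemma
\ref{L:closed} with Fatou's lemma gives $u(0)\in\VV^b_-$, $u(L)\in\VV^b_+$ and
$\varphi_{(0,L)}(u)\le m_L$.

By \eqref{holder} and Lemma \ref{L:closed}, the two disjoint sets
$\{y:u(y)\in\VV^b_\pm\}$ are closed. Let $\sigma$ be the last time at which
$u(y)\in\VV^b_-$, and $\tau$ the first time after $\sigma$ at which
$u(y)\in\VV^b_+$. Take $T=\tau-\sigma$ and $v(y)=u(\sigma+y)$.\QED

Extend $v$ by $v(y)=v(0)$ for $y<0$ and $v(y)=v(T)$ for $y>T$, and put
\[
I=(-\delta,T+\delta),\qquad \delta=\tfrac12(L-T)\ge0 .
\]
The interval $I$ has length $L$, and the extension adds no action. By the
definition of $m_L$,
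\begin{equation}\label{minimal}
\varphi_I(v+h)\ge m_L\ge\varphi_I(v)\qquad\text{for all }h\in H^1_0(S_I).
\end{equation}

\subsection{Contact with $\VV^b_-$ and $\VV^b_+$}

\begin{Lemma}\label{L:variation}
The identity
\begin{equation}\label{weak}
\int_0^T\langle\partial_yv,\partial_yh\rangle_2+V'(v)h\,dy=0
\end{equation}
holds for every $h\in H^1_0(S_{(0,T)})$. If $T<L$, it also holds for every
$h\in C_0^\infty(\R^{N+1})$.
\end{Lemma}
\Proof Let $h\in H^1_0(S_I)$. For $0<t\le1$ and a.e.\ $y\in I$ consider
\[
D_t(y)=\tfrac1t\Big[\big(V(v+th)-b\big)^+-\big(V(v)-b\big)^+\Big].
\]
Since $s\mapsto(s-b)^+$ is $1$-Lipschitz, \eqref{growth} gives
\[
|D_t|\le\tfrac1t|V(v+th)-V(v)|\le
C\big(\|v\|^2+\|h\|^2+\|v\|_{p+1}^{p+1}+\|h\|_{p+1}^{p+1}\big).
\]
The right-hand side is integrable on $I$, because
$H^1(S_I)\subset L^{p+1}(S_I)$. Let $t\to0^+$. For a.e.\ $y\in(0,T)$ we have
$D_t\to V'(v)h$, since $V(v(y))>b$. For a.e.\ $y\notin(0,T)$ we have
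$\limsup D_t\le|V'(v)h|$ and $\partial_yv=0$. Thus \eqref{minimal}, applied to
$th$, and Fatou's lemma yield
\begin{equation}\label{ineq}
0\le\int_0^T\langle\partial_yv,\partial_yh\rangle_2+V'(v)h\,dy
+\int_{I\setminus(0,T)}|V'(v)h|\,dy .
\end{equation}
If $h\in H^1_0(S_{(0,T)})$ is extended by zero, the last integral vanishes, and
\eqref{ineq} for $\pm h$ is \eqref{weak}.

Now let $T<L$, $h\in C_0^\infty(\R^{N+1})$ and $0<\e<\delta$. Choose
$\chi_\e\in C_0^\infty(-\e,T+\e)$ with $0\le\chi_\e\le1$ and $\chi_\e=1$ on
$[0,T]$, and apply \eqref{ineq} to $\pm\chi_\e(y)h$. The first integral is
$\pm$ the left-hand side of \eqref{weak}. The second is $O(\e)$, because it
contains no derivative of $\chi_\e$ and $v(0),v(T)\in H^1(\R^N)$. Letting
$\e\to0$ gives \eqref{weak}.\QED

\begin{Lemma}\label{L:time}
There is $L\ge1$ for which $T<L$.
\end{Lemma}
\Proof Suppose that $T=L$ for every integer $L=k$. One of the $k$ unit
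subintervals of $(0,k)$ carries action at most $M/k$. Translating it to
$(0,1)$, we obtain weak solutions $w_k$ of (E) on $S=S_{(0,1)}$ with
$w_k(y)\in\KK$ and
\begin{equation}\label{small}
\int_0^1\tfrac12\|\partial_yw_k\|_2^2+|V(w_k)-b|\,dy\to0 .
\end{equation}
Put $R_k=\max_y\|w_k(y)\|_2$, and fix $\eta\in C_0^\infty(0,1)$ with $\eta\ge0$
and $\int\eta=1$. Testing the equation with $\eta(y)w_k$ gives
\begin{equation}\label{Qsmall}
\int_0^1\eta\,Q(w_k)\,dy=-\int_0^1\eta\|\partial_yw_k\|_2^2
+\eta'\langle w_k,\partial_yw_k\rangle_2\,dy=o(1)(1+R_k).
\end{equation}
By \eqref{AR}, \eqref{small} and \eqref{Qsmall},
\[
\tfrac{\mu-2}2\int_0^1\eta\|w_k\|^2\,dy\le\mu b+o(1)(1+R_k).
\]
On the other hand, \eqref{holder} shows that $\|w_k(y)\|_2=R_k+o(1)$ uniformly
in $y$. So $(R_k)$ is bounded. By \eqref{coercive} and \eqref{small}, $(w_k)$
is bounded in $H^1(S)$, and a subsequence converges weakly to some $w$.

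By \eqref{small}, $w$ does not depend on $y$, and we regard it as an element of
$H^1(\R^N)$. Passing to the limit in the equation with test functions
$\eta(y)\psi(x)$, $\psi\in C_0^\infty(\R^N)$, we find $V'(w)=0$. In particular
$Q(w)=0$. Since $V(u)-\frac12Q(u)=\int\frac12f(u)u-F(u)\,dx$, Lemma
\ref{L:compact}, which applies by \eqref{decay}, gives
\[
V(w)=V(w)-\tfrac12Q(w)
=\lim_{k\to\infty}\int_0^1\eta\,\big(V(w_k)-\tfrac12Q(w_k)\big)\,dy=b .
\]
As $b>0$ we have $w\neq0$, and as $b<c$ this contradicts \eqref{nehari}.\QED

\subsection{The case $b>0$. Periodic solutions}

Fix $L$ as in Lemma \ref{L:time} and set $T_b=T$. Let $v_b$ be the function
that equals $v$ on $S_{(0,T)}$ and is even and $2T$-periodic in $y$. Then iv)
holds, $v_b(0)\in\VV^b_-$ and $v_b(T)\in\VV^b_+$. The next two lemmas complete
the proof of Theorem \ref{T} for $b>0$.

\begin{Lemma}\label{L:periodic}
The function $v_b$ is a bounded classical solution of {\rm(E)} on $\R^{N+1}$.
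It satisfies i)--iii), and $E_{v_b}\equiv-b$.
\end{Lemma}
\Proof By the second part of Lemma \ref{L:variation}, the analogue of
\eqref{weak} holds for $v_b$ on each interval $(jT,(j+1)T)$, $j\in\mathbb Z$,
for all $h\in C_0^\infty(\R^{N+1})$. Summing over $j$, we see that $v_b$ is a
weak solution on $\R^{N+1}$, and Lemma \ref{L:regular} applies. By symmetry,
$\partial_yv_b(0)=\partial_yv_b(T)=0$, so $E_{v_b}\equiv-V(v_b(0))$. The
continuous function $V(v_b(y))$ is at most $b$ at $y=0$ and exceeds $b$ on
$(0,T)$. Hence $V(v_b(0))=b$.\QED

\begin{Lemma}\label{L:monotone}
We have $\partial_yv_b>0$ in $S=S_{(0,T)}$.
\end{Lemma}
\Proof Let $h\in C_0^\infty(S)$. By continuity, for small $|t|$ we have
$V(v(y)+th(y))>b$ for all $y$ in the compact projection of the support of $h$.
The truncation is therefore inactive, and the second derivative of
$\varphi_I(v+th)$ at $t=0$ gives, by \eqref{minimal},
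\[
q(h):=\int_S|\nabla h|^2+h^2-f'(v_b)h^2\,dx\,dy\ge0 .
\]
Since $f'(v_b)$ is bounded, $q\ge0$ on all of $H^1_0(S)$.

The function $z=\partial_yv_b$ belongs to $H^1_0(S)$ and solves
$-\Delta z+z=f'(v_b)z$ weakly. Testing with $z^+$ gives $q(z^+)=0$. So $z^+$
minimizes $q$, and hence $-\Delta z^++z^+=f'(v_b)z^+\ge0$. By the strong maximum
principle, it remains to show that $z^+\not\equiv0$. The function
$g(y)=\langle v_b(y),z(y)\rangle_2$ vanishes at $T$, and $g'(T)=Q(v_b(T))<0$ by
\eqref{virial}. Thus $g>0$ just before $T$. As $v_b>0$, the function $z$ is
positive somewhere in $S$.\QED

\subsection{The case $b=0$. The mountain pass solution}

Denote by $\tilde V$, $\tilde Q$, $\tilde c$, $\tilde\KK$ the objects of
Section 2.1 for $n=N+1$.

\begin{Lemma}\label{L:ground}
There is $v_0\in\tilde\KK\cap H^1(\R^{N+1})$ with $\tilde V(v_0)=\tilde c$ and
$\tilde V'(v_0)=0$. It has all the properties stated in Theorem \ref{T} for
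$b=0$.
\end{Lemma}
\Proof Let $(u_k)$ be a minimizing sequence for \eqref{nehari}. By
\eqref{rearr} and Lemma \ref{L:rays},
$\tilde V(tu_k^*)\le\tilde V(tu_k)\le\tilde V(u_k)$ for all $t>0$. Replacing
$u_k$ by $t_{u_k^*}u_k^*$, we may assume $u_k\in\tilde\KK$. By \eqref{AR} the
sequence is bounded, so a subsequence converges weakly in $H^1(\R^{N+1})$ to some
$w\in\tilde\KK$. Lemma \ref{L:compact} and \eqref{rho} give
$\int f(w)w=\lim\|u_k\|^2\ge\rho^2$, so $w\ne0$. Put $v_0=t_ww$. Then
\[
\tilde c\le\tilde V(v_0)\le\liminf\tilde V(t_wu_k)
\le\lim\tilde V(u_k)=\tilde c .
\]

Suppose that $\tilde V'(v_0)h<0$ for some $h$. There is $\e\in(0,1)$ such that
$\tilde V'(t(v_0+sh))h<0$ for $|t-1|\le\e$ and $0\le s\le\e$. Since
$\tilde Q((1-\e)v_0)>0>\tilde Q((1+\e)v_0)$, for small $s>0$ we find
$t\in(1-\e,1+\e)$ with $\tilde Q(t(v_0+sh))=0$. Then
\[
\tilde c\le\tilde V(t(v_0+sh))<\tilde V(tv_0)\le\tilde V(v_0)=\tilde c ,
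\]
which is absurd. Hence $\tilde V'(v_0)=0$.

Lemma \ref{L:regular} now gives boundedness, regularity and i)--iii). Since
$v_0$ is radial in $\R^{N+1}$, property iii) on the $x_1$-axis gives vi). The
constant $E_{v_0}$ is integrable on $\R$, because $v_0\in H^1(\R^{N+1})$, so it
is zero. As $\partial_yv_0(0)=0$, it follows that $V(v_0(0))=0$. Finally
$v_0(0)\ne0$, so $Q(v_0(0))<0$ by \eqref{AR}. Thus $v_0(0)\in\VV^0_+$, and vii)
holds.\QED

This completes the proof of Theorem \ref{T}.

\end{document}
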